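\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SK}{\mathfrak{S}(\vec k)}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{Preparing multi-qudit states in a definite-weight subspace\\ with optimal size and depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the circuit size and depth needed to prepare an arbitrary $n$-qudit state in a definite-weight subspace of dimension $\DD$. The Gray-code algorithm of Zare Harofteh and Nepomechie has size and depth $\OO(n\DD)$. By ordering the basis states lexicographically instead, we show that $\DD-1$ Gray rotations with fewer than $3\DD/4$ controls in total suffice. This gives fewer than $8\DD$ elementary gates, without ancillas, for every weight and every qudit dimension. We then construct circuits of size $\OO(\DD)$ and depth $\OO(\log\DD+\DD/(n+a))$ for any number $a$ of ancillas, and ancilla-free nearest-neighbor circuits of size $\OO(\DD)$ and depth $\OO(n+\DD/n)$. These sizes and depths are optimal up to absolute constants. For $SU(d)$ highest-weight states, such as nested Bethe states, we further reduce the size to the order of the dimension of the highest-weight space.
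\end{abstract}

\section{Introduction}

Many quantum algorithms begin by preparing a prescribed state, and in many-body applications that state often carries definite values of some conserved charges. The Bethe states of the spin-1/2 Heisenberg chain \cite{Bethe}, for example, have fixed Hamming weight. Several algorithms can prepare an arbitrary state of fixed Hamming weight \cite{Raveh,Farias,Mao,LuoLi,LiEtAl}. That of \cite{Farias} lists the basis states in a Gray code, and passes amplitude from each to the next with a multi-controlled 2-qubit rotation.

For chains of higher rank, such as the $SU(d)$ Heisenberg chain \cite{Sutherland}, the relevant states are $n$-qudit states in which each of the $d$ levels has a definite occupation number. Zare Harofteh and Nepomechie \cite{ZN} recently showed how to prepare any state in such a definite-weight subspace, using a Gray code for multiset permutations. If the subspace has dimension $\DD$, their circuit consists of $\DD-1$ Gray gates, each with up to $n-2$ controls, so that its size and depth are $\OO(n\DD)$. Since the state has only $2\DD-2$ real parameters, and order $n$ gates can act at once, there is room to gain a factor of $n$ in size and $n^2$ in depth.

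More is known for qubits, see Table \ref{table:compare}. Size $\OO(\DD)$ was reached by Luo and Li \cite{LuoLi} with $n-3$ ancillas, and by Li et al.\ \cite{LiEtAl} with logarithmically many, in both cases at depth $\OO(\DD)$. The latter work also reaches depth $\OO(\log\DD)$ with $\OO(\DD)$ ancillas. The trade-off between depth and ancillas is posed as an open problem in \cite{LuoLi}. For unrestricted qubit states this trade-off is known \cite{Sun,YZ}, but the cost is then of order $2^n$, while general algorithms for sparse states give size $\OO(n\DD/\log n+n)$ without ancillas \cite{LiLuo}.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Reference & $d$ & ancillas & size & depth\\
\hline
\cite{Raveh,Farias} & 2 & 0 & $\OO(m\DD)$ & $\OO(m\DD)$\\
\cite{LuoLi} & 2 & $n-3$ & $\OO(\DD)$ & $\OO(\DD)$\\
\cite{LiEtAl} & 2 & $\OO(\log m)$ & $\OO(\DD)$ & $\OO(\DD)$\\
\cite{LiEtAl} & 2 & $\OO(\DD)$ & $\OO(\DD)$ & $\OO(\log\DD)$\\
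\cite{ZN} & any & 0 & $\OO(n\DD)$ & $\OO(n\DD)$\\
\hline
(I) & any & 0 & $<8\DD$ & $<8\DD$\\
(II) & any & any $a\ge0$ & $\Theta(\DD)$ & $\Theta(\log\DD+\DD/(n+a))$\\
(II), on a chain & any & 0 & $\Theta(\DD)$ & $\Theta(n+\DD/n)$\\
\hline
\end{tabular}
\caption{Cost of preparing an arbitrary definite-weight state. Here $m$ is $n$ minus the largest occupation number.}
\label{table:compare}
\end{table}

We settle here the size and the depth for all $d$, all weights and any number of ancillas. An \emph{elementary gate} is a two-level unitary on one qudit with at most one control. All our circuits are exact and deterministic, and return their ancillas to $\ket0$. For every $n$, $d$ and weight with $\DD\ge2$, we prove the following.
\begin{enumerate}
\item[(I)] Every state in the subspace can be prepared from a basis state by $\DD-1$ Gray gates with fewer than $3\DD/4$ controls \emph{in total}. The complete circuit has fewer than $8\DD$ elementary gates and no ancillas.
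\item[(II)] With $a\ge0$ ancillas, every such state can be prepared by a circuit of size $\OO(\DD)$ and depth $\OO(\log\DD+\DD/(n+a))$. On a chain with nearest-neighbor gates and no ancillas, size $\OO(\DD)$ and depth $\OO(n+\DD/n)$ suffice. Almost every state requires this size and these depths. The implied constants do not depend on $n$, $d$, $a$ or the weight.
\item[(III)] Let $d$ be fixed, and let $f^\lambda$ be the dimension of the space of $SU(d)$ highest-weight states of weight $\lambda\neq(n,0,\ldots,0)$. Every such state can be prepared with $\OO(f^\lambda)$ gates, which is optimal, and each of its descendants with $\OO(f^\lambda)+\mathrm{poly}(n)$ gates. Both circuits use $\OO(\log n)$ ancillas.
\end{enumerate}

The idea behind (I) is that a rotation need not leave the other amplitudes alone: it only has to keep certain amplitudes equal to zero. This principle was used for unrestricted qudit states by Bullock, O'Leary and Brennen \cite{BOB}, and for fermionic states in \cite{ECS}. Our contribution is a choice of gates for multiset permutations, together with the bound on their controls. For (II) we cut the set of basis states into product sets, and apply to these the optimal qubit circuits of \cite{YZ,YAZ}. The pieces are joined by Householder reflections, which we implement as in \cite{Kliuchnikov,MIC}. Result (III) combines this construction with the Schur transform \cite{BCH,KS}.

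The paper is arranged as follows. Sec. \ref{sec:basics} fixes the notation and constructs some basic gates. We prove (I) in Sec. \ref{sec:algorithm} and the upper bounds of (II) in Sec. \ref{sec:depth}, except for a family of dilute weights that is treated in Appendix \ref{sec:dilute}. Bethe states and (III) are the subject of Sec. \ref{sec:Bethe}, and Sec. \ref{sec:discussion} discusses limitations. The lower bounds are derived in Appendix \ref{sec:lower}.

\section{Basics}\label{sec:basics}

\subsection{The definite-weight subspace}

We label basis states by strings $w=w_1\ldots w_n$ of \emph{letters} $w_p\in\{0,\ldots,d-1\}$, numbering the sites from left to right. For a weight $\vec k=(k_0,\ldots,k_{d-1})$ with $\sum_ik_i=n$, let $\SK$ be the set of strings in which letter $i$ occurs $k_i$ times. The states to be prepared are the unit vectors
\begin{equation}
\ket\psi=\sum_{w\in\SK}\psi_w\ket w\,,\qquad \DD=|\SK|=\frac{n!}{\prod_i k_i!}\,.
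\label{states}
\end{equation}
An important parameter is
\begin{equation}
m=n-\max_i k_i=\min_\gamma\#\{p: w_p\ne\gamma\}\,.
\label{mdef}
\end{equation}
We write $m(y)$ for the same quantity computed from any string or multiset $y$, with $m(y)=0$ if $y$ is empty. We assume $\DD\ge2$, that is, $m\ge1$. Logarithms are to base 2.

We have $\DD\ge\binom nm\ge n$. If $m\ge2$, then $\DD\ge n(n-1)/2$, since either $2\le m\le n-2$ or $\DD=n!$. We will also need
\begin{equation}
\DD\ge 2\cdot3^{m-1}\,.
\label{Dm}
\end{equation}
To see this, order the letters so that $k_0\ge k_1\ge\ldots$. The first two letters can be arranged in $\binom{k_0+k_1}{k_1}\ge\binom{2k_1}{k_1}\ge2\cdot3^{k_1-1}$ ways. Now add the other letters in order, one copy at a time. Adding the $j$-th copy of a letter multiplies the number of arrangements by at least $(k_0+k_1+j)/j\ge3$.

\subsection{Elementary gates}\label{sec:gates}

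An elementary gate applies a matrix in $U(2)$ to two levels of one qudit, either unconditionally or when one other qudit has a specified value. An example is the transposition $X^{\alpha\beta}$ of the levels $\alpha$ and $\beta$. One-qubit gates and CNOT, acting on levels 0 and 1, are also elementary. A circuit starts from the all-$\ket0$ state. Its \emph{size} is its number of elementary gates, and its \emph{depth} is its number of layers of gates on disjoint qudits.

A two-level gate $V\in SU(2)$ with $\nu\ge1$ controls can be built without ancillas by the commutator trick of \cite{Barrington}. In an eigenbasis of $V=\mathrm{diag}(e^{i\theta},e^{-i\theta})$, we have
\begin{equation}
V=ABA^{-1}B^{-1}\,,\qquad A=\begin{pmatrix}e^{i\theta/2}&0\\0&e^{-i\theta/2}\end{pmatrix},\qquad B=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Control $A^{\pm1}$ on one half of the controls and $B^{\pm1}$ on the other half. The product is the identity unless all the controls are satisfied. By recursion, the size is $g(\nu)$, where $g(1)=1$ and $g(\nu)=2g(\lfloor\nu/2\rfloor)+2g(\lceil\nu/2\rceil)$. The differences $\delta(\nu)=g(\nu+1)-g(\nu)$ obey $\delta(1)=3$ and $\delta(\nu)=2\delta(\lfloor\nu/2\rfloor)$. Hence
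\begin{equation}
\delta(\nu)\le3\nu\,,\qquad g(\nu)=\OO(\nu^2)\,.
\label{delta}
\end{equation}
This gives the following ancilla-free operations on $\nu$ qudits.

\begin{itemize}
\item[(a)] \emph{An $SU(2)$ rotation of two basis states $\ket u,\ket v$ has size $\OO(\nu^2)$.} Choose a site $p$ with $u_p\ne v_p$. On every other site $q$ with $u_q\ne v_q$, apply $X^{u_qv_q}$ controlled on the value $v_p$ at $p$. The two strings now differ only at $p$. Rotate qudit $p$, controlled on all the others, and undo the first step.

\item[(b)] \emph{For distinct strings $u^1,\ldots,u^R$ and distinct strings $v^1,\ldots,v^R$, there is a circuit of size $\OO(R\nu^2)$ mapping $\ket{u^i}\mapsto\pm\ket{v^i}$, with known signs.} For $i=1,\ldots,R$, use (a) to exchange the current image of $u^i$ with $v^i$, up to a sign, if they differ. This does not move $v^1,\ldots,v^{i-1}$.

\item[(c)] \emph{The reflection $\mathbb I-2\ket{0^\nu}\bra{0^\nu}$ has size $\OO(d\nu^3)$.} Let $Z_\nu(\varphi)$ multiply $\ket{0^\nu}$ by $e^{i\varphi}$ and fix the other basis states. Then $Z_1(\varphi)$ is elementary. For $\nu>1$, $Z_\nu(\varphi)$ is the product of $Z_{\nu-1}(\varphi/d)$ and the $d-1$ gates $\mathrm{diag}(e^{i\varphi/d},e^{-i\varphi/d})$ on the levels $(0,\alpha)$ of the last qudit, each controlled on the other qudits being 0.

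\item[(d)] \emph{On a chain, any elementary gate can be built from $\OO(\nu d^2)$ nearest-neighbor ones.} Indeed, a swap of adjacent qudits is the product of the $\binom d2$ exchanges $\ket{\alpha\beta}\leftrightarrow\ket{\beta\alpha}$, and each exchange takes three controlled transpositions.
\end{itemize}

\section{State-preparation algorithm}\label{sec:algorithm}

A \emph{Gray gate} applies a matrix $V\in SU(2)$ to the states $\ket{\alpha\beta},\ket{\beta\alpha}$ of two qudits, and fixes their other basis states. Apart from a phase convention, this is the gate of \cite{ZN}. It conserves the weight. By the construction in (a), a Gray gate with $c$ controls on further qudits has size
\begin{equation}
2+g(c+1)=3+\sum_{h=1}^{c}\delta(h)\,.
\label{Graycost}
\end{equation}

\subsection{Gray gates in lexicographic order}\label{sec:lex}

List $\SK$ in lexicographic order, $w^{[0]}<w^{[1]}<\ldots<w^{[\DD-1]}$. Only $w^{[0]}$ is nondecreasing. For $l\ge1$, we split $w^{[l]}$ at its last descent, and define its \emph{partner} $\tilde w^{[l]}$ by
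\begin{equation}
w^{[l]}=x\,\beta\alpha\,y\,,\qquad \tilde w^{[l]}=x\,\alpha\beta\,y\,,\qquad \beta>\alpha\,,\quad \alpha y\ \text{nondecreasing}\,.
\label{split}
\end{equation}
The partner precedes $w^{[l]}$, though not necessarily immediately.

Let $G^{[l]}$ be a Gray gate for the letters $\alpha,\beta$ on the two adjacent sites following $x$. Let $\gamma$ be a most frequent letter of $y$. We place a control on each site of $y$ whose letter is not $\gamma$, with that letter as control value, and \emph{no control on $x$}. The number of controls is thus
\begin{equation}
c_l=m(y)\,.
\end{equation}
Table \ref{table:example} shows the case $\vec k=(2,1,1)$. It has two controls, compared with seven in Fig. 2 of \cite{ZN}.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$l$ & $w^{[l]}$ & $\tilde w^{[l]}$ & sites & control\\
\hline
0 & 0012 & & & \\
1 & 00\underline{21} & 0012 & 3, 4 & \\
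2 & 0\underline{10}2 & 0012 & 2, 3 & \\
3 & 01\underline{20} & 0102 & 3, 4 & \\
4 & 0\underline{20}1 & 0021 & 2, 3 & \\
5 & 02\underline{10} & 0201 & 3, 4 & \\
6 & \underline{10}02 & 0102 & 1, 2 & $w_4=2$\\
7 & 10\underline{20} & 1002 & 3, 4 & \\
8 & 1\underline{20}0 & 1020 & 2, 3 & \\
9 & \underline{20}01 & 0201 & 1, 2 & $w_4=1$\\
10 & 20\underline{10} & 2001 & 3, 4 & \\
11 & 2\underline{10}0 & 2010 & 2, 3 & \\
\hline
\end{tabular}
\caption{The gates $G^{[l]}$ for $\vec k=(2,1,1)$. The last descent is underlined.}
\label{table:example}
\end{table}

With so few controls, $G^{[l]}$ generally rotates many pairs of strings. In the example, $G^{[11]}$ mixes 0012 with 0102, as well as 2010 with 2100. Nevertheless, for any choice of $V$,
\begin{equation}
G^{[l]}\,\mathcal H_l=\mathcal H_l\,,\qquad \mathcal H_l:=\mathrm{span}\{\ket{w^{[0]}},\ldots,\ket{w^{[l]}}\}\,.
\label{invariant}
\end{equation}
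Indeed, the pairs in $\SK$ that $G^{[l]}$ mixes have the form $\{x'\alpha\beta y',\,x'\beta\alpha y'\}$, where $x'$ has the length of $x$ and $y'$ satisfies the controls. If $x'<x$, both strings precede $w^{[l]}$. If $x'>x$, both follow it. If $x'=x$, then $y'$ is a rearrangement of $y$, because the weight is fixed. The controls fix the positions of all its letters other than $\gamma$, so $y'=y$, and the pair is $\{\tilde w^{[l]},w^{[l]}\}$. Hence no pair has one member inside $\mathcal H_l$ and one outside, which proves \eqref{invariant}.

We now determine the matrices by working backward from $\ket{\psi_{\DD-1}}:=\ket\psi$. Suppose that $\ket{\psi_l}\in\mathcal H_l$ has amplitudes $\tilde\zeta$ and $\zeta$ on $\tilde w^{[l]}$ and $w^{[l]}$. In the basis $\ket{\alpha\beta},\ket{\beta\alpha}$, set
\begin{equation}
V_l=\frac1\rho\begin{pmatrix}\tilde\zeta&-\zeta^*\\ \zeta&\tilde\zeta^*\end{pmatrix},\qquad \rho=\sqrt{|\tilde\zeta|^2+|\zeta|^2}\,,\qquad \ket{\psi_{l-1}}:=G^{[l]\dagger}\ket{\psi_l}\,,
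\label{angles}
\end{equation}
with $V_l=\mathbb I$ if $\rho=0$. The state $\ket{\psi_{l-1}}$ lies in $\mathcal H_l$ by \eqref{invariant}, and has amplitudes $\rho$ and 0 on $\tilde w^{[l]}$ and $w^{[l]}$. It therefore lies in $\mathcal H_{l-1}$. The last step gives $\ket{\psi_0}=\ket{w^{[0]}}$, and so
\begin{equation}
\ket\psi=G^{[\DD-1]}\cdots G^{[2]}\,G^{[1]}\ket{w^{[0]}}\,.
\label{circuit}
\end{equation}

\subsection{Counting the controls}

Let $N_h$ be the number of gates with at least $h\ge1$ controls. We claim that
\begin{equation}
N_h<\frac{\DD}{2\cdot3^{h-1}}\,.
\label{tail}
\end{equation}
Consider the tree of all prefixes $x$ of strings in $\SK$. For each $x$, let $M_x$ be the multiset of letters that remain to be placed. Let $d_x$ be the number of distinct letters in $M_x$, which is also the number of children of $x$.

If $x$ is the prefix in \eqref{split}, then $\alpha$ is the smallest letter of $M_x$, $\beta$ is one of the other $d_x-1$ letters, and $y$ is determined by $\beta$. Hence $d_x-1$ gates belong to $x$. Removing two distinct letters from a multiset lowers every count in \eqref{mdef} by at least one, so each of these gates has $c_l\le m(M_x)-1$. The gates counted by $N_h$ therefore belong to nodes of
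\begin{equation}
\mathcal T_h=\{x: m(M_x)\ge h+1\}\,.
\end{equation}
If $\mathcal T_h$ is empty, we are done. Otherwise it is a subtree containing the root, since $m(M_x)$ decreases by 0 or 1 from parent to child. The number of nodes that lie outside $\mathcal T_h$ but have their parent inside is
\begin{equation}
1+\sum_{x\in\mathcal T_h}(d_x-1)>N_h\,.
\end{equation}
Each such node has $m=h$, so by \eqref{Dm} it is a prefix of at least $2\cdot3^{h-1}$ strings. None of these nodes is a prefix of another, so these sets of strings are disjoint. This proves \eqref{tail}.

\subsection{Summary}

The algorithm for preparing \eqref{states} has three steps.
\begin{enumerate}
\item List the strings lexicographically, and read off the sites, letters and controls of each gate from \eqref{split}.
\item Compute $V_{\DD-1},\ldots,V_1$ classically from \eqref{angles}. Each step updates at most $\DD$ amplitudes.
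\item Prepare $\ket{w^{[0]}}$ with at most $n$ transpositions, and apply the gates \eqref{circuit}.
\end{enumerate}
By \eqref{tail}, the total number of controls is
\begin{equation}
\sum_l c_l=\sum_{h\ge1}N_h<\frac34\,\DD\,.
\end{equation}
By \eqref{delta}, \eqref{Graycost} and \eqref{tail}, the size of the circuit is at most
\begin{equation}
n+3(\DD-1)+\sum_{h\ge1}\delta(h)N_h<n+3\DD+\frac{3\DD}2\sum_{h\ge1}\frac h{3^{h-1}}=n+\frac{51}8\,\DD<8\DD\,.
\end{equation}
This proves (I).

\section{Circuits of optimal depth}\label{sec:depth}

The circuit \eqref{circuit} is sequential. We now give a different construction, which keeps the size $\OO(\DD)$ and attains the depths in (II).

\subsection{Known results and reductions}\label{sec:reductions}

We use three known results about qubit circuits, which we apply on the levels 0 and 1.
\begin{itemize}
\item[(A)] Any $r$-qubit state can be prepared with $a\ge0$ ancillas in depth $\OO(r+2^r/(r+a))$ \cite[Theorem 2]{YZ}.
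\item[(B)] Any $r$-qubit state can be prepared on the first $r$ sites of a chain of $r+a$ qubits, using nearest-neighbor gates, in depth $\OO(2^{r/2}+2^r/(r+a))$ \cite{YAZ}.
\item[(C)] Let $F$ be computed by a Boolean circuit of fan-in two, depth $\tau$ and size $\sigma$, counting inputs and outputs. Then $\ket z\ket u\mapsto\ket z\ket{u\oplus F(z)}$ can be implemented with $\OO(\sigma)$ gates and ancillas in depth $\OO(\tau+\log\sigma)$. One first reduces the fan-out to two \cite{HKP}, and then computes, copies the output and uncomputes \cite{Bennett}. If $F$ is injective on the inputs that occur, and its inverse has such a circuit too, a second application erases $z$ \cite{Bennett}.
\end{itemize}

We may assume that all $d$ letters occur, and that 0 is a most frequent one. Otherwise, let $d'\le m+1$ letters occur. We work in the lowest $d'$ levels, and relabel at the end with at most $d'$ transpositions per qudit. This adds size $nd'=\OO(\DD)$ and depth $d'$, which is at most $n$ and is $\OO(\log\DD)$ by \eqref{Dm}. From now on, therefore,
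\begin{equation}
d\le n\,,\qquad d=\OO(\log\DD)\,,\qquad \log\DD\le n^2\,.
\end{equation}
We may also assume that $n$ exceeds any given absolute constant, since for bounded $n$ the circuit \eqref{circuit} has bounded size, even on a chain.

For $m=1$, we have $\DD=n$. The circuit \eqref{circuit} then has no controls, so it is already a nearest-neighbor circuit of size $\OO(n)$. With arbitrary connectivity, $n-1$ Gray gates arranged in a binary tree spread the single excitation in depth $\OO(\log n)$ \cite{Johri}.

For $m\ge2$, it is enough to prove the bounds on the depth. Indeed, replacing $a$ by $\min(a,\lfloor\DD/\log\DD\rfloor)$ does not change the order of $\log\DD+\DD/(n+a)$. The size is at most $n+a$ times the depth, and is therefore $\OO(n\log\DD+\DD)$. On the chain it is likewise $\OO(n^2+\DD)$. Both are $\OO(\DD)$, because $\DD\ge n(n-1)/2$.

The dilute weights $2\le m\le35$ are treated in Appendix \ref{sec:dilute}. In the rest of this section we take $m\ge36$.

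\subsection{Tiles}\label{sec:tiles}

Let $S$ be any set of $\DD$ strings of length $n$ on $d\le n$ letters. For a prefix $x$, let $Y(x)=\{y: xy\in S\}$ be its set of completions. Let $\chi$ be the number of distinct nonempty sets $Y(x)$, counted over prefixes of all lengths. The only property of $\SK$ that we need is
\begin{equation}
\DD\ge n^{33}\chi\,.
\label{dense}
\end{equation}

To verify \eqref{dense} for $S=\SK$, note that $Y(x)$ depends only on how often each letter occurs in $x$. Hence $\chi\le\prod_i(k_i+1)$. Let $j$ be the sum of some subset of the $k_i$. Using $(k+1)!\,(k'+1)!\le(k+k'+1)!$ repeatedly, we find
\begin{equation}
\frac\DD\chi\ge\frac{n!}{\prod_i(k_i+1)!}\ge\frac{n!}{(j+1)!\,(n-j+1)!}\ge\frac1{(n+1)^2}\binom nj\,.
\end{equation}
If $k_0\ge n/3$, take $j=k_0$. Otherwise every $k_i<n/3$, and some partial sum $j$ lies in $[n/3,2n/3]$. In both cases $\min(j,n-j)\ge\min(m,n/3)\ge36$. Thus $\binom nj\ge(n/36)^{36}$, and \eqref{dense} holds for large $n$.

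Fix $R=2^s\le2n^{15}$. A \emph{tile} is a set of strings
\begin{equation}
\{x_iy_j: 0\le i<R_1,\ 0\le j<R_2\}\,,\qquad R_1,R_2\le R\,,
\label{tile}
\end{equation}
where the $x_i$ are distinct prefixes of a common length $t$, and the $y_j$ are distinct suffixes. We claim that $S$ can be partitioned into $L$ tiles, with
\begin{equation}
L\le3\DD/R^2\,.
\label{L}
\end{equation}

Set $K=ndR$, which is less than $\DD$. Cut each string of $S$ after its shortest prefix $x$ with $|Y(x)|\le K$. The parent of such a prefix has more than $K$ completions, and there are fewer than $\DD/K$ such parents of each length. Hence at most $nd\DD/K=\DD/R$ prefixes arise. Grouping them according to $Y(x)$ partitions $S$ into at most $\chi$ product sets $X_v\times Y_v$, with
\begin{equation}
\sum_v|X_v||Y_v|=\DD\,,\qquad \sum_v|X_v|\le\frac\DD R\,,\qquad \sum_v|Y_v|\le\chi ndR\,.
\end{equation}
Dividing each $X_v$ and $Y_v$ into parts of at most $R$ elements, we obtain
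\begin{equation}
L\le\sum_v\Big(\frac{|X_v|}R+1\Big)\Big(\frac{|Y_v|}R+1\Big)\le\frac{2\DD}{R^2}+(nd+1)\chi\,.
\end{equation}
The last term is at most $\DD/R^2$, by \eqref{dense} and $(nd+1)R^2\le n^{33}$. This proves \eqref{L}.

\subsection{Few ancillas}\label{sec:few}

Let $a<n^7$, and put $N=n+a\le2n^7$. Choose $R=2^s$ with $n^{15}\le R<2n^{15}$, so that $2s\le n$ for large $n$. We handle the tiles one after another, using all $N$ qudits for each.

\subsubsection{A state on one tile}

We first show that any state $\sum_{ij}\phi_{ij}\ket{x_iy_j}$ on a tile can be prepared in depth $\OO(R^2/N)$. Write $i$ in binary on the first $s$ sites, and $j$ on the last $s$ sites. The other $N-2s$ qudits are still in $\ket0$, so they can serve as ancillas in (A). This prepares
\begin{equation}
\sum_{ij}\pm\,\phi_{ij}\ket i\ket{0^{n-2s}}\ket j
\label{index}
\end{equation}
in depth $\OO(s+R^2/N)$, for any choice of signs.

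Suppose that $t\le n-s$. Use (b) on the first $\max(t,s)$ sites to replace $i$ by $x_i$, padded with zeros if $t<s$. The last $n-t$ sites now hold $0^{n-t-s}j$, and a second use of (b) replaces this by $y_j$. If $t>n-s$, do the same with the two ends exchanged. We choose the signs in \eqref{index} to cancel those produced by (b). These two steps have size $\OO(Rn^2)$, which is $\OO(R^2/N)$.

\subsubsection{Joining the tiles}

Choose a string $u_\ell$ in each tile, and write $\ket\psi=\sum_{\ell=1}^L\omega_\ell\ket{\phi_\ell}$, where $\ket{\phi_\ell}$ is a unit vector supported on tile $\ell$. By absorbing a phase into $\omega_\ell$, we can make $\langle u_\ell|\phi_\ell\rangle$ real and nonpositive. Define
\begin{equation}
H_\ell=\mathbb I-2\ket{v_\ell}\bra{v_\ell}\,,\qquad \ket{v_\ell}=\frac{\ket{u_\ell}-\ket{\phi_\ell}}{\big\|\ket{u_\ell}-\ket{\phi_\ell}\big\|}\,.
\end{equation}
This reflection maps $\ket{u_\ell}$ to $\ket{\phi_\ell}$, and fixes all states supported on the other tiles. Hence
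\begin{equation}
\ket\psi=H_L\cdots H_1\sum_{\ell=1}^L\omega_\ell\ket{u_\ell}\,.
\label{join}
\end{equation}
The sum is prepared from $\ket{u_1}$ by $L-1$ rotations (a) on the successive pairs $u_\ell,u_{\ell+1}$, with size $\OO(Ln^2)$.

The state $\ket{v_\ell}$ is supported on one tile, so we have a circuit $U_\ell$ of depth $\OO(R^2/N)$ with $U_\ell\ket{0^N}=\ket{v_\ell}\ket{0^a}$. The operator
\begin{equation}
U_\ell\,\big(\mathbb I-2\ket{0^N}\bra{0^N}\big)\,U_\ell^\dagger
\end{equation}
acts as $H_\ell$ when the ancillas are in $\ket0$, and leaves them there. By (c), its middle factor has size $\OO(n^{22})$, whereas $R^2/N\ge n^{23}/2$. By \eqref{L}, the depth of \eqref{join} is therefore
\begin{equation}
\OO(LR^2/N)=\OO\big(\DD/(n+a)\big)\,.
\label{fewdepth}
\end{equation}

On a chain with $a=0$, we use (B) instead of (A), at depth $\OO(R+R^2/n)$, and then move $j$ to the right end with $\OO(sn)$ qubit swaps. By (d), every other gate costs a factor $\OO(n^3)$ more. These other gates contribute $\OO(Rn^5+n^7)=\OO(R^2/n)$ per tile. The total depth is again $\OO(\DD/n)$.

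\subsection{Many ancillas}\label{sec:many}

Now let $a\ge n^7$, and choose $R=2^s$ with $n^4\le R<2n^4$. Here we treat many tiles at once. Label the string $w=x_iy_j$ of tile $\ell$ by $z(w)=(\ell,i,j)$. This takes $r=\lceil\log L\rceil+2s$ bits, and $2^r\le6\DD$ by \eqref{L}. Using (A) on the ancillas, we prepare $\sum_w\psi_w\ket{z(w)}$ in depth $\OO(\log\DD+\DD/a)$.

Let $E(w)$ consist of the $n(d-1)\le n^2$ bits that tell whether $w_p=\alpha$, for each site $p$ and each letter $\alpha\ne0$. For $w\in S$, define
\begin{equation}
F_\ell(z(w))=E(w)\,,\qquad F'_\ell(E(w))=z(w)\qquad\text{if $w$ lies in tile $\ell$}\,,
\end{equation}
and let both vanish otherwise. Then $\bigoplus_\ell F_\ell$ maps $z(w)$ to $E(w)$, and $\bigoplus_\ell F'_\ell$ is its inverse.

Each of these functions has a Boolean circuit of size $\sigma=\OO(Rn^2)=\OO(n^6)$ and depth $\OO(\log n)$. For $F_\ell$, compare $i$ and $j$ with each of their at most $R$ values. Every output bit is an OR of some of these comparisons, multiplied by a bit that checks $\ell$. For $F'_\ell$, compare the input with each $x_i$ and each $y_j$. Every output bit is a constant or an OR of some of these comparisons, multiplied by a bit that checks that both a prefix and a suffix match. The product form \eqref{tile} is essential here: $2R$ comparisons take care of up to $R^2$ strings.

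We add the $F_\ell$ into a fresh register by (C), in batches of $\min(L,\Theta(a/\sigma))$ tiles that fit into the available ancillas. We then erase $z(w)$ in the same way with the $F'_\ell$. Since $L\sigma=\OO(\DD/n^2)$, each batch has depth $\OO(\log\DD)$, and there are $\OO(1+\DD/(n^2a))$ batches. As $\log\DD\le n^2$, the depth is
\begin{equation}
\OO(\log\DD+\DD/a)\,.
\label{manydepth}
\end{equation}

It remains to transfer $E(w)$ to the $n$ qudits. For $\alpha=1,\ldots,d-1$ in turn, and for all $p$ in parallel, apply $X^{0\alpha}$ to qudit $p$ controlled on bit $(p,\alpha)$. Then flip that bit, controlled on qudit $p$ having the value $\alpha$. This takes depth $2(d-1)=\OO(\log\DD)$ and clears the ancillas.

\subsection{Summary}\label{sec:depthsummary}

For $m\ge36$, the depth bounds in (II) follow from \eqref{fewdepth} and \eqref{manydepth}. The case $m=1$ is covered in Sec. \ref{sec:reductions}, and $2\le m\le35$ in Appendix \ref{sec:dilute}. The size is $\OO(\DD)$ by Sec. \ref{sec:reductions}, and optimality is shown in Appendix \ref{sec:lower}.

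Sec. \ref{sec:few} used nothing about the support except \eqref{dense}. We have therefore also shown that, for $d\le n$, \emph{any state supported on a set of $\DD$ strings obeying \eqref{dense} can be prepared without ancillas in size $\OO(\DD)$ and depth $\OO(\DD/n)$, even on a chain.} For example, strings with a fixed digit sum have $\chi=\OO(n^2d)$. This statement thus applies to the spin-$s$ $U(1)$-eigenstates of \cite{ZNspin} in all sufficiently large sectors.

\section{$SU(d)$ Bethe states and their descendants}\label{sec:Bethe}

The main application in \cite{ZN} is to the nested Bethe states of the $SU(3)$ Heisenberg chain. With $m_1$ and $m_2$ Bethe roots of the two kinds, these have weight $\lambda=(n-m_1,m_1-m_2,m_2)$. Results (I) and (II) apply to them directly, with the amplitudes given in \cite{ZN}. They are also highest-weight states, and we now use this fact to go below $\DD$ gates. In this section $d$ is fixed, $n$ is large, and constants may depend on $d$.

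Schur--Weyl duality \cite{FH} gives
\begin{equation}
(\mathbb C^d)^{\otimes n}=\bigoplus_\lambda\mathcal Q_\lambda\otimes\mathcal P_\lambda\,,
\end{equation}
where $\lambda=(\lambda_0\ge\ldots\ge\lambda_{d-1}\ge0)$ is a partition of $n$, and $\mathcal Q_\lambda$ is an irreducible representation of $U(d)$. The space $\mathcal P_\lambda$ has an orthonormal basis labeled by \emph{Yamanouchi words}: strings of weight $\lambda$ in each prefix of which every letter $i$ occurs at least as often as $i+1$. With $\DD=n!/\prod_i\lambda_i!$, their number is \cite{FH}
\begin{equation}
f^\lambda=\DD\prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{\lambda_i+j-i}\,.
\label{flambda}
\end{equation}
A highest-weight state has the form $\ket\xi\otimes\ket\eta$, where $\ket\xi$ is the highest-weight vector of $\mathcal Q_\lambda$ and $\ket\eta=\sum_w\eta_w\ket w\in\mathcal P_\lambda$. The lowering operators act only on the first factor, so the descendants have the same form with a different $\ket\xi$. Given $\ket\xi$ and the $\eta_w$, we prepare any such state in three steps.

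\begin{enumerate}
\item Prepare $\sum_w\eta_w\ket w$ on the $n$ qudits, treating the Yamanouchi words as computational basis states. The completions of a prefix again depend only on its letter counts, so $\chi\le(n+1)^d$. If $f^\lambda\ge n^{33}(n+1)^d$, Sec. \ref{sec:depthsummary} gives size $\OO(f^\lambda)$. Otherwise, successive rotations (a) give size $\OO(n^2f^\lambda)=\mathrm{poly}(n)$.

\item Introduce a register that contains $\bigoplus_\mu\mathcal Q_\mu$, summed over partitions $\mu$ of $0,\ldots,n$ with at most $d$ parts, where the empty partition is encoded by zeros. This space has dimension $n^{\OO(d^2)}$, so it fits into $\OO(\log n)$ ancillas. Prepare $\ket\xi\in\mathcal Q_\lambda$ there, with $\mathrm{poly}(n)$ rotations (a).

\item Apply the inverse Schur transform \cite{BCH,KS}, as follows. The Clebsch--Gordan decomposition $\mathcal Q_\mu\otimes\mathbb C^d=\bigoplus_j\mathcal Q_{\mu+e_j}$, over those $j$ for which $\mu+e_j$ is a partition, defines isometries $\mathcal Q_{\mu+e_j}\otimes\ket j\to\mathcal Q_\mu\otimes\mathbb C^d$. Their domains are mutually orthogonal, and so are their ranges. They therefore extend to a single unitary on the register and one qudit. Up to a global phase, this unitary is a product of $\mathrm{poly}(n)$ rotations (a). Apply it to the sites $n,n-1,\ldots,1$ in turn. By the definition of the Yamanouchi basis, this empties the register and leaves $\ket\xi\otimes\ket\eta$ on the $n$ qudits.
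\end{enumerate}
The total size is
\begin{equation}
\OO(f^\lambda)+\mathrm{poly}(n)\,.
\label{Schurcost}
\end{equation}

For highest-weight states, the second term can be dropped. Let $m=n-\lambda_0\ge1$. Every factor in \eqref{flambda} is at least $1/(n+d)$, and $\DD\ge\binom n{\lambda_0}$ with $\lambda_0\ge n/d$. Hence there is a constant $m_*$, depending only on $d$, such that $f^\lambda$ exceeds the polynomial in \eqref{Schurcost} whenever $m>m_*$. If $m\le m_*$, every factor in \eqref{flambda} is bounded below by a positive constant. Then $\DD=\OO(f^\lambda)$, and the circuit \eqref{circuit} suffices. Conversely, almost every highest-weight state needs at least $(f^\lambda-1)/2$ gates, by Appendix \ref{sec:lower}. This proves (III).

For $SU(3)$ singlets, for example, \eqref{flambda} gives
\begin{equation}
f^{(n/3,\,n/3,\,n/3)}=\frac{2\DD}{(n/3+1)^2(n/3+2)}\sim\frac{54\,\DD}{n^3}\,,
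\end{equation}
so the bound $\OO(n\DD)$ of \cite{ZN} is improved by a factor of order $n^4$. For descendants the gain can be exponential. At fixed $m_1$, \eqref{Schurcost} is polynomial in $n$ for the entire multiplet, whereas the circuit of \cite{ZN} has one Gray gate for each string of the descendant's own weight.

\section{Discussion}\label{sec:discussion}

We have determined, up to absolute constants, the size and depth needed to prepare an arbitrary definite-weight state with any number of ancillas. Ancillas are not needed for optimal size, and order $\DD/\log\DD$ of them suffice for logarithmic depth. Without ancillas, restricting to nearest-neighbor gates costs only a constant factor once $m\ge2$.

The constructions differ in their practical value. That of Sec. \ref{sec:algorithm} has small explicit constants at every size. Its Gray gates conserve the weight, and the post-selection test of \cite{ZN} applies unchanged. Its price is classical: computing the matrices \eqref{angles} directly takes $\OO(\DD^2)$ arithmetic operations, rather than $\OO(\DD)$. The constants in Secs. \ref{sec:depth} and \ref{sec:Bethe} are very large, and those results should be read as asymptotic.

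Our lower bounds concern generic states. They do not exclude much smaller circuits for the Bethe states themselves, which depend on few parameters, and we have not reduced the classical cost of evaluating their amplitudes. We have also left open the optimal depth on a chain with ancillas, and the optimal size for highest-weight states of definite momentum.

\appendix

\section{Dilute weights}\label{sec:dilute}

Let $2\le m\le35$. Then $d\le36$ and $\DD=\Theta(n^m)$. We call the nonzero letters of $w$ its \emph{particles}, and let $z(w)$ be the list of their $m$ pairs (position, letter) in order of position. This takes $r=m(\lceil\log n\rceil+\lceil\log d\rceil)$ bits, so $2^r=\Theta(\DD)$. Shorter lists are padded with zero entries, which cannot be mistaken for particles.

\subsection{At least linearly many ancillas}

The map $z(w)\mapsto E(w)$, with $E$ as in Sec. \ref{sec:many}, has a Boolean circuit of size $\OO(n)$ and depth $\OO(\log n)$. One decodes each of the $m$ entries from binary to unary with a tree of AND gates, and takes the OR of the results.

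The inverse map has such a circuit too. The number of particles on sites $1,\ldots,p$ is at most $m$, so parallel prefix computation \cite{LF} finds these numbers for all $p$ in size $\OO(n)$ and depth $\OO(\log n)$. They single out the $j$-th particle in unary, for each $j\le m$. To convert to binary, form a binary tree of OR gates over the unary bits. Each binary digit is then the OR of all the right children at one level of the tree.

Hence there is a constant $C$ such that, for $a\ge Cn$, we can prepare $\sum_w\psi_w\ket{z(w)}$ on the ancillas by (A), convert it to $\sum_w\psi_w\ket{E(w)}$ by (C), and finish as in Sec. \ref{sec:many}. The depth is $\OO(\log n+\DD/a)$.

\subsection{No ancillas, on a chain}

For $a<Cn$, it suffices to give an ancilla-free nearest-neighbor circuit of depth $\OO(\DD/n)$. By (B), we can prepare $\sum_w\pm\psi_w\ket{z(w)}$ on the first $r$ sites in this depth, because $2^r\ge n^2$. We now convert $z(w)$ to $w$ in depth $\OO(n)$, which is $\OO(\DD/n)$.

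Let $b=\lfloor n^{1/(m+3)}\rfloor$, and divide the chain into blocks of lengths between $b$ and $2b$. We sweep through the blocks from left to right. When we reach a block, its first $r$ sites hold the list of all particles lying in it or further right, and all later sites are 0. We split this list into two: the particles in the block, and the rest. The splitting and its inverse, which is concatenation, have Boolean circuits of size $\OO(\log n)$. By (C) and (d), the splitting takes $\OO(\log^2n)$ nearest-neighbor gates on the first $\OO(\log n)$ sites of the block, which are available for large $n$.

The first list stays at the start of the block. The second is moved to the start of the next block by swaps, each bit following one step behind the bit ahead of it, in depth $\OO(b+r)$. The whole sweep has depth $\OO\big((n/b)(b+\log^2n)\big)=\OO(n)$.

Each block now holds the list of its own particles. These lists are in one-to-one correspondence with the $\OO(b^m)$ possible contents of the block. We convert the list into the contents by (b) and (d), in all blocks at once, in depth $\OO(b^m\cdot b^2\cdot b)=\OO(n)$. The resulting signs depend only on $w$, and are canceled by the initial choice of signs.

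\section{Lower bounds}\label{sec:lower}

We adapt the standard parameter-counting and light-cone arguments, see e.g. \cite{BOB,Sun,LiEtAl}. The pure states of a $\DD$-dimensional subspace form a manifold of real dimension $2\DD-2$. Fix the sites, levels and control values of all the gates in a circuit; there are countably many ways to do so. If only $N_g$ gates influence the state of the $n$ output qudits, that state is a smooth function on $U(2)^{N_g}$, which has dimension $4N_g$. For $4N_g<2\DD-2$, the states that can be reached have measure zero. Hence almost every state requires
\begin{equation}
N_g\ge(\DD-1)/2\,.
\label{sizelower}
\end{equation}

A circuit of depth $T$ has at most $(n+a)T$ gates, and fewer than $n2^T$ of them lie in the backward light cone of the outputs. For almost every state, therefore,
\begin{equation}
T\ge\frac{\DD-1}{2(n+a)}\,,\qquad n\,2^T\ge\frac{\DD-1}2\,.
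\label{depthlower}
\end{equation}

Finally, choose a letter $i$ with $0<k_i<n$, and let $\Pi_p$ project site $p$ onto $\ket i$. In the uniform superposition over $\SK$, we have for $p\ne q$
\begin{equation}
\langle\Pi_p\Pi_q\rangle-\langle\Pi_p\rangle\langle\Pi_q\rangle=-\frac{k_i(n-k_i)}{n^2(n-1)}\ne0\,.
\end{equation}
The left side is a real-analytic function of the state, so it is nonzero for almost every state in the subspace. The backward light cones of any two sites must then intersect. The cone of site 1 contains at most $2^T$ inputs, and each input influences at most $2^T$ outputs, so $4^T\ge n$. Together with \eqref{depthlower}, this gives $8^T\ge(\DD-1)/2$, and thus $T=\Omega(\log\DD+\DD/(n+a))$. On a chain, the cones of sites 1 and $n$ intersect only if $2T\ge n-1$, which gives $T=\Omega(n+\DD/n)$.

\end{document}
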